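\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb Z_{\geq0}}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bh}{\mathbf h}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
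\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\one}{\mathbf 1}
\newcommand{\brho}{\boldsymbol\rho}
\newcommand{\bbeta}{\boldsymbol\beta}
\newcommand{\beps}{\boldsymbol\varepsilon}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\vol}{\operatorname{vol}}

\title[Log-concavity for totally unimodular polytopes]{A counterexample to the log-concavity conjecture\\ for totally unimodular polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the logarithm of the number of lattice points of a totally unimodular polytope need not extend to a concave function of the right-hand side. This disproves the conjecture of Leake--Mohammadi Yekta \cite{LMY26} that generalizes Barvinok's question on contingency tables. Our simplest counts can be written with the coefficient formula of Chen--Sun \cite{CS26} for laminar products, where the exponents of the product vary with the right-hand side. Three right-hand sides suffice, and the inequality fails by a factor exponential in the dimension, which is the largest possible order. Barvinok's original question remains open. We prove his inequality up to a factor independent of the margins and the weights, and with no extra factor when the weights have planar support.
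\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
By the Brunn--Minkowski inequality, the volume of a polytope is log-concave under parallel motion of its facets. Many counting functions in combinatorics enumerate the lattice points of such a family of polytopes, and one may ask whether they inherit this property. Okounkov \cite{Oko03} raised the question for Littlewood--Richardson coefficients. Chindris--Derksen--Weyman \cite{CDW07} found counterexamples, while Huh--Matherne--M\'esz\'aros--St.~Dizier \cite{HMMS22} obtained log-concavity of Kostka numbers in root directions.

Barvinok \cite{Bar07} studied the same problem for contingency tables. Let $W=(w_{ij})$ be a nonnegative $m\times n$ matrix, and let
\[
 T(R,C;W)=\sum_{D}\prod_{i,j}w_{ij}^{d_{ij}},
\]
where $D=(d_{ij})$ runs over the nonnegative integer matrices with row sums $R$ and column sums $C$, and $0^0=1$. He asked whether
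\begin{equation}\label{eq:barvinok}
 T(R,C;W)\geq\prod_{k=1}^pT(R^k,C^k;W)^{\alpha_k}
\end{equation}
whenever the convex combination $(R,C)=\sum_k\alpha_k(R^k,C^k)$ is integral. For positive margins with a common total $\sigma$, he proved \eqref{eq:barvinok} up to the factor $(\kappa\sigma/a)^{(a-1)/2}$, where $a=\min\{m,n\}$ and $\kappa$ is an absolute constant; see also \cite[Theorem~4.1]{Bar12}.

Leake--Mohammadi Yekta \cite{LMY26} recently proved \eqref{eq:barvinok} for margins lying on a line. Their argument has an antecedent in the work of Csikv\'ari--Imolay \cite{CI20} on orientations, and it applies to all unimodular systems of linear equations. On a lattice, concavity on lines is weaker than concavity for arbitrary convex combinations. They conjectured that the stronger property holds in the same generality.

Log-concavity on lines also appears in the work of Chen--Sun \cite{CS26} on cluster monomials of type $A_n$. They write the coefficients of a laminar product of linear forms as products of factorial weights, and then add these coefficients over the fibers of a linear map. In this paper, similar products appear in a counterexample to the conjecture of Leake--Mohammadi Yekta. A product of factorials can be tested on any configuration of points, and it shows which factor is responsible when an inequality fails.

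\subsection{Main results}
Let $M$ be an integer $m\times n$ matrix. Its \emph{fiber} over $\bb\in\ZZ^m$ is the set $\{\by\in\NN^n:M\by=\bb\}$. When all fibers are finite, we write $Z_M(\bb)$ for the size of this set. The matrix is \emph{totally unimodular} if all its minors lie in $\{0,\pm1\}$, and \emph{unimodular} if this holds for the minors of order $\operatorname{rank}M$. The following statement is announced as a conjecture in the abstract of \cite{LMY26} and formulated there as a question.

\begin{conjecture}[{\cite[Question~1.6]{LMY26}}]\label{conj:main}
Let $M$ be unimodular with finite fibers. If $\bb=\sum_{k=1}^p\alpha_k\bb^k$ is a convex combination with $\bb,\bb^1,\ldots,\bb^p\in\ZZ^m$, then
\begin{equation}\label{eq:conj}
 Z_M(\bb)\geq\prod_{k=1}^pZ_M(\bb^k)^{\alpha_k}.
\end{equation}
\end{conjecture}

Our starting point is a totally unimodular system whose fibers are counted by a product formula.

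\begin{proposition}[Propositions~\ref{prop:tu} and~\ref{prop:count}]\label{prop:intro}
For every $N\geq1$, there exist a totally unimodular $(4N+3)\times(6N+5)$ matrix $M_N$ with finite fibers and a linear map $(s,t,u)\mapsto\bb(s,t,u)$ from $\ZZ^3$ to $\ZZ^{4N+3}$ such that
\[
 Z_{M_N}(\bb(s,t,1))=\binom{3}{s+t}\binom{s+t}{s}^{N}\qquad(s,t\in\NN).
\]
\end{proposition}

We abbreviate $Z_N(s,t,u)=Z_{M_N}(\bb(s,t,u))$. The point $(c,c)$ is the barycenter of $(c+1,c)$, $(c,c+1)$ and $(c-1,c-1)$. Hence, Conjecture~\ref{conj:main} predicts that
\[
 \Delta_N(c,u)=\frac{\bigl(Z_N(c+1,c,u)\,Z_N(c,c+1,u)\,Z_N(c-1,c-1,u)\bigr)^{1/3}}{Z_N(c,c,u)}
\]
never exceeds $1$.

\begin{theorem}\label{thm:main}
Conjecture~\ref{conj:main} is false, even for totally unimodular matrices and $p=3$. More precisely, the following statements hold.
\begin{enumerate}
\item We have $\Delta_N(1,1)=\frac13\left(\frac98\right)^{N/3}$, which exceeds $1$ for every $N\geq28$.
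\item For every $\nu\geq1$, the ratio $\Delta_N(3\nu-2,6\nu)$ tends to infinity with $N$. Each of the four fibers in this ratio contains a point with all coordinates at least $\nu-1$.
\end{enumerate}
\end{theorem}

Since \eqref{eq:conj} holds on lines, three points is the minimum for a counterexample. Part~(2) shows that the failure is not confined to degenerate polytopes. The polytopes defined by $M_N$ have dimension at most $2N+2$, so the loss in part~(1) is exponential in the dimension. Our second result shows that no larger order can occur.

\begin{theorem}\label{thm:bounds}
Let $M$ be a totally unimodular $m\times n$ matrix of rank $r$ with finite fibers, and let $\bb=\sum_{k=1}^p\alpha_k\bb^k$ be as in Conjecture~\ref{conj:main}. Put $q=\lceil\log_2\min\{p,r+1\}\rceil$. Then
\[
 \prod_{k=1}^pZ_M(\bb^k)^{\alpha_k}\leq\min\bigl\{3^{\,n-r},\,(2q+1)^r\bigr\}\,Z_M(\bb).
\]
The bound $(2q+1)^r$ remains valid if each point $\by$ is counted with weight $\prod_jw_j^{y_j}$, for any $w_1,\ldots,w_n>0$.
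\end{theorem}

In particular, \eqref{eq:barvinok} holds for $m\times n$ tables up to the factor $(2\lceil\log_2p\rceil+1)^{m+n-1}$. In contrast with the factors in \cite{Bar07,Bar12}, this one does not grow with the margins. We also identify two settings in which no factor is needed.

\begin{theorem}\label{thm:exact}
\leavevmode
\begin{enumerate}
\item Inequality \eqref{eq:conj} holds if $M$ has finite fibers and each row of $M$ is the indicator vector of an interval.
\item Inequality \eqref{eq:barvinok} holds if the bipartite graph with edge set $\{(i,j):w_{ij}>0\}$ is planar. This includes all weighted tables with two rows.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{thm:main} can be compared with one feature of the laminar coefficient formula. Its factors are log-concave in the monomial whose coefficient is taken, but they are log-convex in the exponents of the linear forms. We let $N$ linear forms share a single exponent $h$, which we encode by an $h$-element subset of a three-element set. The log-convex factor then occurs $N$ times, while the subset is chosen only once. With three elements, this sharing is compatible with total unimodularity.

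\begin{remark}[Relation with earlier work]
The coefficient formula in Proposition~\ref{prop:laminar} is due to Chen--Sun \cite{CS26}, who keep the exponents fixed and treat fibers of dimension at most one. The bound $3^{n-r}$ adapts the standard device of attaching cubes to lattice points; compare Iglesias--Yepes Nicol\'as--Zvavitch \cite{IYZ20}. The bound $(2q+1)^r$ uses the theorem of \cite{LMY26} on lines, together with the coordinatewise capacity argument that is used there and goes back to Gurvits.

Theorem~\ref{thm:exact} relies on a version for many functions of the discrete Pr\'ekopa--Leindler inequality of Klartag--Lehec \cite{KL19} and Halikias--Klartag--Slomka \cite{HKS21}. We prove this version by monotone coupling, as Gozlan--Roberto--Samson--Tetali \cite{GRST21} did for the original one. Closely related results are the theorem of Rinott--Saks \cite{RS93} and Aharoni--Keich \cite{AK96} on distributive lattices, and Speyer's theorem \cite{Spe26} on fibers of $L$-convex sets.
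\end{remark}

\subsection{Outline of the paper}
In Section~\ref{sec:prelim}, we collect the facts about total unimodularity and log-concavity that we use. In Section~\ref{sec:laminar}, we vary the exponents of a laminar product and construct the matrices $M_N$. Sections~\ref{sec:mainproof}, \ref{sec:bounds} and~\ref{sec:exact} contain the proofs of Theorems~\ref{thm:main}, \ref{thm:bounds} and~\ref{thm:exact}, respectively. In Section~\ref{sec:tables}, we return to contingency tables and describe what remains open.

\section{Preliminaries}\label{sec:prelim}
This section sets up the notation and distinguishes two notions of log-concavity on a lattice.

\subsection{Notation}
We put $[n]=\{1,\ldots,n\}$ and denote the all-ones vector by $\one$. Inequalities, floors and ceilings of vectors are taken coordinatewise. For a vector $\bk$ and a set $I$ of indices, we write $\wt_I(\bk)=\sum_{i\in I}k_i$, and we omit $I$ when it contains all indices. The coefficient of $\bz^{\bk}=\prod_iz_i^{k_i}$ in a polynomial $P$ is $[\bz^{\bk}]P$. For a matrix $M$ with finite fibers and $\bw\in\RR_{>0}^n$, we set
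\[
 Z_M(\bb;\bw)=\sum_{\by\in\NN^n,\ M\by=\bb}\bw^{\by}.
\]

\subsection{Totally unimodular matrices}
Total unimodularity is preserved by deleting rows or columns, by repeating a row with either sign, and by appending an identity matrix. We need the criteria of Ghouila-Houri and Hoffman--Kruskal.

\begin{proposition}[{\cite[Theorem~19.3]{Sch86}}]\label{prop:criteria}
For an integer $m\times n$ matrix $A$, the following are equivalent.
\begin{enumerate}
\item $A$ is totally unimodular.
\item Every subset of $[n]$ is the support of some $\beps\in\{0,\pm1\}^n$ with $A\beps\in\{0,\pm1\}^m$.
\item For all integer vectors $\ba,\bb,\bl,\bu$, the polytope $\{\by:\bl\leq\by\leq\bu,\ \ba\leq A\by\leq\bb\}$ has only integer vertices.
\end{enumerate}
\end{proposition}

By condition~(3), if $M$ is totally unimodular and $\bb$ is integral, then every real solution $\bz\geq0$ of $M\bz=\bb$ can be rounded to an integer solution $\by$ with $\lfloor\bz\rfloor\leq\by\leq\lceil\bz\rceil$.

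\subsection{Two notions of log-concavity}
We call a sequence $f:\ZZ\to\RR_{\geq0}$ \emph{log-concave} if its support is an interval and $f(x)^2\geq f(x-1)f(x+1)$ for all $x$.

\begin{definition}
A function $F:\ZZ^m\to\RR_{\geq0}$ is \emph{log-concave on lines} if $t\mapsto F(\bb+t\bv)$ is log-concave for all $\bb,\bv\in\ZZ^m$. It is \emph{fully log-concave} if
\begin{equation}\label{eq:full}
 F(\bb)\geq\prod_{k=1}^pF(\bb^k)^{\alpha_k}
\end{equation}
whenever $\bb=\sum_k\alpha_k\bb^k$ with $\bb,\bb^k\in\ZZ^m$, $\alpha_k>0$ and $\sum_k\alpha_k=1$.
\end{definition}

\begin{remark}\label{rem:vertex}
To bound the right side of \eqref{eq:full}, we may assume that every $F(\bb^k)$ is positive. The probability vectors $(\alpha_k)$ with barycenter $\bb$ form a rational polytope, and $\sum_k\alpha_k\log F(\bb^k)$ attains its maximum at a vertex. Thus, it is enough to treat rational $\alpha_k$ and $p\leq m+1$.
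\end{remark}

\begin{theorem}[{\cite[Theorem~3.1]{LMY26}}]\label{thm:lines}
Let $M$ be totally unimodular with finite fibers. For all $\bb,\bv\in\ZZ^m$, the polynomial
\[
 Z_M(\bb;\bw)^2-Z_M(\bb+\bv;\bw)\,Z_M(\bb-\bv;\bw)
\]
in $\bw$ has nonnegative coefficients.
\end{theorem}

By the rounding property above, the support of $Z_M(\,\cdot\,;\bw)$ consists of all integer points of the convex cone $M\RR_{\geq0}^n$. Hence, this function is log-concave on lines for every $\bw\in\RR_{>0}^n$. Among our proofs, only that of Theorem~\ref{thm:bounds} uses this fact.

\section{Laminar products with a variable exponent}\label{sec:laminar}
We first locate a failure of full log-concavity in the laminar coefficient formula. We then realize the relevant coefficients as lattice point counts.

\subsection{The coefficient formula}
A family $\cL$ of nonempty subsets of $[m]$ is \emph{laminar} if any two of its members that intersect are nested. For $a\in\NN$ and $x\geq0$, let
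\[
 V(x)=\frac1{x!},\qquad W_a(x)=\frac{(x+a)!}{x!},
\]
and extend both functions by zero to $x<0$. Both are log-concave sequences.

\begin{proposition}[{\cite[Proposition~4.3]{CS26}}]\label{prop:laminar}
Let $\cL$ be laminar, let $a_I\in\NN$ for $I\in\cL$, and put $D_I=\sum_{J\in\cL,\,J\subseteq I}a_J$. If $\bk\in\ZZ^m$ and $\wt(\bk)=\sum_Ia_I$, then
\begin{equation}\label{eq:laminar}
 [\bz^{\bk}]\prod_{I\in\cL}\Bigl(\sum_{i\in I}z_i\Bigr)^{a_I}
 =\prod_{i=1}^mV(k_i)\prod_{I\in\cL}W_{a_I}\bigl(\wt_I(\bk)-D_I\bigr).
\end{equation}
\end{proposition}

For fixed exponents, each factor in \eqref{eq:laminar} is a log-concave sequence evaluated at an affine function of $\bk$. This changes when the exponents vary, because $W_a(0)=a!$ is log-convex in $a$. The simplest instance consists of $N$ disjoint pairs with the common exponent $s+t$. For $\bk=(s,t,\ldots,s,t)$, we obtain
\begin{equation}\label{eq:pairs}
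 [\bz^{\bk}]\prod_{i=1}^N(z_{2i-1}+z_{2i})^{s+t}
 =\bigl(V(s)V(t)W_{s+t}(0)\bigr)^N=\binom{s+t}{s}^N.
\end{equation}

\begin{example}\label{ex:pascal}
Table~\ref{tab:pascal} lists $\binom{s+t}{s}$ on the triangle $s,t\geq0$, $s+t\leq3$, and we extend it by zero elsewhere. The lines containing at least three points of the triangle carry the sequences $(1,1,1,1)$, $(1,2,3)$, $(1,2,1)$ and $(1,3,3,1)$. Thus, the function is log-concave on lines. It is not fully log-concave, since $(1,1)$ is the barycenter of $(2,1)$, $(1,2)$ and $(0,0)$, while
\[
 3\cdot3\cdot1>2^3.
\]
\begin{table}[htbp]
\centering
\caption{The truncated binomial coefficients.}\label{tab:pascal}
\begin{tabular}{ccccc}
\toprule
 & $s=0$ & $s=1$ & $s=2$ & $s=3$\\
\midrule
$t=0$ & $\mathbf 1$ & $1$ & $1$ & $1$\\
$t=1$ & $1$ & $\mathbf 2$ & $\mathbf 3$ & \\
$t=2$ & $1$ & $\mathbf 3$ & & \\
$t=3$ & $1$ & & & \\
\bottomrule
\end{tabular}
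\end{table}
\end{example}

\subsection{A totally unimodular realization}
We fix $N\geq1$ and take $2N+2$ nonnegative variables $\rho_1,\rho_2$ and $x_{i1},x_{i2}$ for $i\in[N]$. We impose the three inequalities
\begin{equation}\label{eq:shared}
 \rho_1\leq u,\qquad\rho_2\leq u,\qquad-\rho_1-\rho_2\leq u-s-t,
\end{equation}
and, for each $i\in[N]$, the four inequalities
\begin{equation}\label{eq:block}
 \begin{aligned}
 x_{i1}+x_{i2}&\leq s,&\qquad x_{i1}-\rho_1&\leq0,\\
 \rho_1+\rho_2-x_{i1}-x_{i2}&\leq t,&x_{i2}-\rho_2&\leq0.
 \end{aligned}
\end{equation}

\begin{definition}
Let $A_N$ be the coefficient matrix of \eqref{eq:shared} and \eqref{eq:block}, and let $\bb(s,t,u)$ be the vector of right-hand sides. We put $M_N=(A_N\mid I_{4N+3})$, where the identity block records the slack variables.
\end{definition}

\begin{proposition}\label{prop:tu}
The matrix $M_N$ is totally unimodular and has finite fibers.
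\end{proposition}
\begin{proof}
For any right-hand side, the two inequalities in the left column of \eqref{eq:block} bound first $x_{i1},x_{i2}$ and then $\rho_1,\rho_2$. These variables determine the slacks, so every fiber is finite.

It remains to verify Proposition~\ref{prop:criteria}(2) for $A_N$. Consider the hexagon
\[
 \mathcal H=\{(a,b)\in\ZZ^2:|a|,|b|,|a+b|\leq1\}
 =\{(0,0),\pm(1,0),\pm(0,1),\pm(1,-1)\}.
\]
Every subset of $\{1,2\}$ is the support of an element of $\mathcal H$. Moreover, for $\bp,\bq\in\mathcal H$, at least one of $\bp-\bq$ and $\bp+\bq$ lies in $\mathcal H$. This is clear if one of the two vectors is zero or if $\bp=\pm\bq$. Up to signs and order, the other cases are
\[
 (1,0)-(0,1)=(1,-1),\quad(1,0)-(1,-1)=(0,1),\quad(0,1)+(1,-1)=(1,0).
\]

Now fix a set of columns of $A_N$. Choose $\bp\in\mathcal H$ whose support matches the selected columns among $\rho_1,\rho_2$. For each $i$, choose $\bq^i\in\mathcal H$ whose support matches the selected columns among $x_{i1},x_{i2}$, and adjust its sign so that $\bp-\bq^i\in\mathcal H$. Let $\beps=(\bp,\bq^1,\ldots,\bq^N)$. Up to sign, every entry of $A_N\beps$ is a coordinate or the coordinate sum of one of the vectors $\bp$, $\bq^i$ and $\bp-\bq^i$. All these vectors lie in $\mathcal H$, so every entry lies in $\{0,\pm1\}$.
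\end{proof}

In matroid terms, we have glued $N$ regular matroids along a common triangle. This is the generalized parallel connection of Brylawski \cite{Bry75}.

For $\brho\in\NN^3$ and $s\in\NN$, we set
\[
 \tau(\brho;s)=\#\{\bx\in\ZZ^3:0\leq\bx\leq\brho,\ \wt(\bx)=s\}
 =[z^s]\prod_{\ell=1}^3(1+z+\cdots+z^{\rho_\ell}).
\]

\begin{proposition}\label{prop:count}
For $s,t,u\in\NN$, we have
\begin{equation}\label{eq:fibersum}
 Z_N(s,t,u)=\sum_{\brho\in\{0,\ldots,u\}^3,\ \wt(\brho)=s+t}\tau(\brho;s)^N.
\end{equation}
In particular, $Z_N(s,t,1)=\binom3{s+t}\binom{s+t}s^N$.
\end{proposition}
\begin{proof}
Put $\rho_3=s+t-\rho_1-\rho_2$ and $x_{i3}=s-x_{i1}-x_{i2}$. The slacks in \eqref{eq:shared} are $u-\rho_\ell$ for $\ell\in[3]$. The slacks in \eqref{eq:block} are $x_{i3}$ and $\rho_\ell-x_{i\ell}$ for $\ell\in[3]$. Hence, the points of the fiber correspond to the integer solutions of
\[
 0\leq x_{i\ell}\leq\rho_\ell\leq u,\qquad
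 \sum_{\ell=1}^3x_{i\ell}=s,\qquad\sum_{\ell=1}^3\rho_\ell=s+t.
\]
Once $\brho$ is fixed, the $N$ vectors $(x_{i1},x_{i2},x_{i3})$ are chosen independently. This gives \eqref{eq:fibersum}. For $u=1$, there are $\binom3{s+t}$ choices of $\brho$. Each has $\tau(\brho;s)=\binom{s+t}s$, so each summand is the laminar coefficient \eqref{eq:pairs}.
\end{proof}

Thus, $Z_N(s,t,u)$ counts the $N$-tuples of $3\times2$ contingency tables that have column sums $(s,t)$ and a common vector of row sums bounded by $u$.

\section{Proof of the main theorem}\label{sec:mainproof}
We evaluate the sum \eqref{eq:fibersum} in two ways.
\begin{itemize}
\item For $u=1$, all summands are equal, and we take the $N$th power of the inequality in Example~\ref{ex:pascal}.
\item For large $u$, the largest summand determines the growth in $N$, and we compute this summand.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
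By Proposition~\ref{prop:tu}, the matrix $M_N$ satisfies the hypotheses of Conjecture~\ref{conj:main}. By linearity,
\[
 \bb(c,c,u)=\tfrac13\bigl(\bb(c+1,c,u)+\bb(c,c+1,u)+\bb(c-1,c-1,u)\bigr).
\]
Hence, any instance of $\Delta_N(c,u)>1$ disproves the conjecture.

\medskip\noindent\emph{Part (1).}
Proposition~\ref{prop:count} gives
\[
 Z_N(2,1,1)=Z_N(1,2,1)=3^N,\qquad Z_N(0,0,1)=1,\qquad Z_N(1,1,1)=3\cdot2^N.
\]
Therefore, $\Delta_N(1,1)^3=\frac1{27}(9/8)^N$. This quantity increases with $N$. For $N=28$, it equals
\[
 \frac{3^{53}}{2^{84}}=\frac{19383245667680019896796723}{19342813113834066795298816}>1.
\]

\medskip\noindent\emph{Part (2).}
We put $c=3\nu-2$ and $u=6\nu$, and we consider the vectors
\[
 \brho^+=(2\nu-1)\one,\qquad\brho^-=(2\nu-2)\one,\qquad\brho^0=(2\nu-1,2\nu-1,2\nu-2).
\]
Their coordinate sums are $2c+1$, $2c-2$ and $2c$, respectively.

\smallskip\noindent\emph{Step 1. Compute the summands at these vectors.}
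For these vectors and $s\in\{c-1,c\}$, a point $\bx\in\NN^3$ with $\wt(\bx)=s$ violates at most one of the bounds $x_\ell\leq\rho_\ell$. Indeed, two violations would require $s\geq4\nu-2$. Thus,
\[
 \tau(\brho;s)=\binom{s+2}2-\sum_{\ell=1}^3\binom{s-\rho_\ell+1}2.
\]
Using also the symmetry $\bx\mapsto\brho^+-\bx$, we find
\begin{gather*}
 \tau(\brho^+;c+1)=\tau(\brho^+;c)=3\nu^2,\\
 \tau(\brho^-;c-1)=3\nu^2-3\nu+1,\qquad\tau(\brho^0;c)=3\nu^2-\nu.
\end{gather*}

\smallskip\noindent\emph{Step 2. Bound the fiber over the barycenter.}
Write $e_a=1+z+\cdots+z^a$. For $a\geq b+2$, we have
\[
 e_{a-1}e_{b+1}-e_ae_b=z^{b+1}e_{a-b-2},
\]
which has nonnegative coefficients. Hence, $\tau(\brho;c)$ does not decrease when we move a unit from one coordinate of $\brho$ to another that is smaller by at least two. Repeating this move takes any $\brho\in\NN^3$ with $\wt(\brho)=2c$ to a permutation of $\brho^0$. There are $\binom{2c+2}2$ such vectors, so
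\[
 Z_N(c,c,u)\leq\binom{2c+2}2(3\nu^2-\nu)^N.
\]

\smallskip\noindent\emph{Step 3. Compare the growth rates.}
In each of the other three sums, we keep only the summand at $\brho^+$ or $\brho^-$. Since
\[
 (3\nu^2)^2(3\nu^2-3\nu+1)=(3\nu^2-\nu)^3+\nu^3,
\]
we obtain
\[
 \Delta_N(c,u)^3\geq\binom{2c+2}2^{-3}\Bigl(1+\frac1{(3\nu-1)^3}\Bigr)^N.
\]
The right side tends to infinity with $N$.

Finally, the pairs $(s,t)=(c+1,c)$, $(c,c+1)$, $(c-1,c-1)$ and $(c,c)$ admit the row sums $\brho^+$, $\brho^+$, $\brho^-$ and $\brho^0$, respectively. For every $i$, take $(x_{i1},x_{i2},x_{i3})$ to be the weakly decreasing vector in $\{\nu-1,\nu\}^3$ with sum $s$. Then all $x_{i\ell}$, $\rho_\ell-x_{i\ell}$, $\rho_\ell$ and $u-\rho_\ell$ are at least $\nu-1$. This proves the last assertion.
\end{proof}

\section{Upper bounds for the loss}\label{sec:bounds}
In this section, $M$ is totally unimodular with finite fibers, and we drop it from the notation. By Remark~\ref{rem:vertex}, we may assume that every $\bb^k$ has a nonempty fiber. Then $\bb$ and all $\bb^k$ lie in the column space of $M$, so deleting dependent rows does not change their fibers. We therefore assume that $m=r$. By the same remark, we may also assume that $p\leq2^q$.

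\subsection{Sums over boxes}
A midpoint of two integer vectors need not be integral. To take repeated midpoints, we replace points by boxes. For a product $B\subseteq\RR^r$ of compact intervals, let
\[
 S(B)=\sum_{\bc\in B\cap\ZZ^r}Z(\bc;\bw).
\]
For $\bbeta\in\RR^r$ and $j\in\NN$, we write $S_j(\bbeta)=S(\bbeta+[-j,j]^r)$.

\begin{lemma}\label{lem:boxes}
The function $(\bl,\bu)\mapsto S(\prod_i[l_i,u_i])$ on $\ZZ^{2r}$ is log-concave on lines. Moreover, any two boxes satisfy
\begin{equation}\label{eq:boxes}
 S(B)\,S(B')\leq S\bigl(\tfrac12(B+B')+[-\tfrac12,\tfrac12]^r\bigr)^2.
\end{equation}
\end{lemma}
\begin{proof}
The first function is the weighted size of the fiber over $(\bu,-\bl)$ of the matrix
\[
 \begin{pmatrix}M&I&0\\-M&0&I\end{pmatrix},
\]
where the new columns have weight $1$. This matrix is totally unimodular with finite fibers, so Theorem~\ref{thm:lines} applies.

For \eqref{eq:boxes}, we may assume that the left side is positive and shrink both boxes until their endpoints are integers. Whenever two corresponding endpoints have an odd sum, we move the endpoint of $B$ outward by one. This does not decrease $S(B)$. The average of the two boxes now has integer endpoints and lies inside the box on the right of \eqref{eq:boxes}. The first assertion completes the proof.
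\end{proof}

\begin{lemma}\label{lem:interpolate}
For $\bbeta,\bbeta'\in\RR^r$, $j\in\NN$ and $0\leq\lambda\leq1$, we have
\[
 S_j(\bbeta)^{\lambda}S_j(\bbeta')^{1-\lambda}\leq S_{j+1}\bigl(\lambda\bbeta+(1-\lambda)\bbeta'\bigr).
\]
\end{lemma}
\begin{proof}
Write $\bbeta_\lambda=\lambda\bbeta+(1-\lambda)\bbeta'$. The cases $\lambda=0,1$ are clear. We treat dyadic $\lambda$ by induction on the denominator, and by symmetry we assume that $0<\lambda\leq\frac12$. Then $\bbeta_\lambda$ is the midpoint of $\bbeta_{2\lambda}$ and $\bbeta'$. The average of the radii $j+1$ and $j$, increased by $\frac12$, is again $j+1$. Hence, \eqref{eq:boxes} and the induction hypothesis give
\[
 S_{j+1}(\bbeta_\lambda)^2\geq S_{j+1}(\bbeta_{2\lambda})\,S_j(\bbeta')
 \geq S_j(\bbeta)^{2\lambda}S_j(\bbeta')^{2-2\lambda}.
\]
A sufficiently small translation of a closed box brings no new lattice point into it. Thus, $S_{j+1}$ is upper semicontinuous, and the inequality extends to every $\lambda$.
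\end{proof}

\subsection{Proof of the two bounds}
\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
The first two steps prove the weighted bound, and the third proves the bound $3^{n-r}$.

\smallskip\noindent\emph{Step 1. Pass to a box around $\bb$.}
Let $\Gamma=\prod_kZ(\bb^k;\bw)^{\alpha_k}$. We split the $p\leq2^q$ points into two groups of size at most $2^{q-1}$ and continue recursively. Since $S_0(\bb^k)=Z(\bb^k;\bw)$, induction on $q$ with Lemma~\ref{lem:interpolate} yields $\Gamma\leq S_q(\bb)$.

This inequality holds for all positive weights. For $\bx\in\RR_{>0}^r$, replacing $w_j$ by $w_j\prod_ix_i^{M_{ij}}$ multiplies $Z(\bc;\bw)$ by $\bx^{\bc}$ and multiplies $\Gamma$ by $\bx^{\bb}$. Therefore,
\begin{equation}\label{eq:capacity}
 \Gamma\leq\inf_{\bx\in\RR_{>0}^r}\ \sum_{\bv\in\{-q,\ldots,q\}^r}Z(\bb+\bv;\bw)\,\bx^{\bv}.
\end{equation}

\smallskip\noindent\emph{Step 2. Shrink the box one coordinate at a time.}
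Every log-concave sequence $f$ satisfies
\begin{equation}\label{eq:onevariable}
 \inf_{x>0}\sum_{v=-q}^qf(v)x^v\leq(2q+1)f(0).
\end{equation}
Indeed, if $f(0)>0$, a supporting line of $\log f$ at $0$ gives an $x>0$ with $f(v)x^v\leq f(0)$ for all $v$. If $f(0)=0$, the support lies on one side of $0$, and the infimum vanishes.

For $0\leq i\leq r$, let $Q_i(x_1,\ldots,x_i)$ be the part of the sum in \eqref{eq:capacity} with $v_{i+1}=\cdots=v_r=0$. Fix $i\geq1$ and $x_1,\ldots,x_{i-1}>0$, and absorb these numbers into the weights as in Step~1. Up to a constant factor, the coefficient of $x_i^v$ in $Q_i$ is then a sum over a box whose endpoints are affine functions of $v$. By Lemma~\ref{lem:boxes}, these sums form a log-concave sequence. The coefficient at $v=0$ is $Q_{i-1}$, so \eqref{eq:onevariable} gives
\[
 \inf Q_i\leq(2q+1)\inf Q_{i-1}.
\]
Since $Q_0=Z(\bb;\bw)$, we conclude that $\Gamma\leq(2q+1)^rZ(\bb;\bw)$.

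\smallskip\noindent\emph{Step 3. Compare with volumes.}
Let $d=n-r$, and choose $r$ linearly independent columns of $M$. Their determinant is $\pm1$. Hence, for $\bc\in\ZZ^r$, projection to the other $d$ coordinates maps $\{\bz\in\RR_{\geq0}^n:M\bz=\bc\}$ bijectively onto a polytope $P(\bc)\subseteq\RR^d$ with exactly $Z(\bc)$ lattice points. The case $d=0$ is immediate, so let $d\geq1$ and $U=[0,1]^d$.

We have $\sum_k\alpha_k(P(\bb^k)+U)\subseteq P(\bb)+U$. The translates of $U$ by distinct lattice points have disjoint interiors. Thus, the Brunn--Minkowski inequality gives
\[
 \vol(P(\bb)+U)\geq\prod_k\vol(P(\bb^k)+U)^{\alpha_k}\geq\prod_kZ(\bb^k)^{\alpha_k}.
\]
By the rounding property after Proposition~\ref{prop:criteria}, the cubes $\by+[-1,2]^d$ with $\by\in P(\bb)\cap\ZZ^d$ cover $P(\bb)+U$. Hence, $\vol(P(\bb)+U)\leq3^dZ(\bb)$.
\end{proof}

\section{Fiber sums for interval systems}\label{sec:exact}
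When $\cL$ consists of intervals, every factor in \eqref{eq:laminar} depends on the difference of two partial sums of $\bk$. We now show that sums of such products satisfy \eqref{eq:full}, whatever the dimension of the fibers.

\subsection{An inequality for many functions}
\begin{lemma}\label{lem:many}
Let $g_1,\ldots,g_p$ and $\tilde g_0,\ldots,\tilde g_{p-1}$ be summable nonnegative functions on $\ZZ^d$. Suppose that
\[
 \prod_{k=1}^pg_k(\bh^k)\leq\prod_{\ell=0}^{p-1}\tilde g_\ell\Bigl(\Bigl\lfloor\frac{\bh^1+\cdots+\bh^p+\ell\one}p\Bigr\rfloor\Bigr)
\]
for all $\bh^1,\ldots,\bh^p\in\ZZ^d$. Then $\prod_k\sum_{\bh}g_k(\bh)\leq\prod_\ell\sum_{\bh}\tilde g_\ell(\bh)$.
\end{lemma}
\begin{proof}
It suffices to treat $d=1$. Indeed, for $d>1$, we fix the last coordinates of $\bh^1,\ldots,\bh^p$ and apply induction to the other coordinates. The result is the hypothesis in dimension one for the sums over those coordinates.

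Let $d=1$. By truncation, we may assume that each $g_k$ is nonzero with finite support. Let $X_k$ be the nondecreasing integer step function on $(0,1)$ whose distribution under Lebesgue measure is proportional to $g_k$. Put
\[
 X=X_1+\cdots+X_p,\qquad Y_\ell=\lfloor(X+\ell)/p\rfloor.
\]
We claim that the Shannon entropies satisfy
\begin{equation}\label{eq:entropy}
 \sum_kH(X_k)\leq\sum_\ell H(Y_\ell).
\end{equation}

List the jump points of all the $X_k$ as $t_1\leq\cdots\leq t_L$, where a jump of height $a$ is listed $a$ times. Set $t_j=0$ for $j\leq0$ and $t_j=1$ for $j>L$. The jump points of each $X_k$ cut $[0,1]$ into intervals, some of which may have length zero. Altogether we obtain $L+p$ intervals, whose left endpoints are $t_{1-p},\ldots,t_L$ and whose right endpoints are $t_1,\ldots,t_{L+p}$. The left side of \eqref{eq:entropy} is the sum of $\varphi(x)=-x\log x$ over their lengths.

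Suppose that two of these intervals are $[a,b']$ and $[a',b]$ with $a<a'\leq b<b'$. We replace them by $[a,b]$ and $[a',b']$. By concavity, the sum of the values of $\varphi$ does not decrease. The sum of the squared lengths decreases strictly, so the process ends. At that point, the left and right endpoints are matched in increasing order. Therefore,
\[
 \sum_kH(X_k)\leq\sum_{j=1-p}^L\varphi(t_{j+p}-t_j).
\]
On the other hand, there is an integer $x_0$ with $X=x_0+j$ on $(t_j,t_{j+1})$ for every $j$. Up to endpoints, the set $\{Y_\ell=y\}$ is thus the interval $(t_j,t_{j+p})$ with $j=py-\ell-x_0$. Each integer $j$ arises from exactly one pair $(\ell,y)$. Hence, the last sum equals $\sum_\ell H(Y_\ell)$, which proves \eqref{eq:entropy}.

Combining \eqref{eq:entropy} with the hypothesis and then with Jensen's inequality, we obtain
\begin{align*}
 \sum_k\log\sum_xg_k(x)&=\sum_k\bigl(\EE\log g_k(X_k)+H(X_k)\bigr)\\
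 &\leq\sum_\ell\bigl(\EE\log\tilde g_\ell(Y_\ell)+H(Y_\ell)\bigr)
 \leq\sum_\ell\log\sum_y\tilde g_\ell(y).\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:differences}
Let $E$ be a finite set. For each $e\in E$, fix a log-concave sequence $f_e$ and indices $i(e),j(e)\in\{0,\ldots,d\}$. With the convention $h_0=0$, put
\[
 F(\ba)=\sum_{\bh\in\ZZ^d}\ \prod_{e\in E}f_e\bigl(h_{j(e)}-h_{i(e)}+a_e\bigr)\qquad(\ba\in\ZZ^E).
\]
Then $F$ satisfies \eqref{eq:full} whenever the values occurring there are finite.
\end{proposition}
\begin{proof}
By Remark~\ref{rem:vertex}, we may take the $\alpha_k$ rational. After repeating points, we may assume that $\ba=(\ba^1+\cdots+\ba^p)/p$. Let $g_k(\bh)$ and $g(\bh)$ be the summands of $F(\ba^k)$ and $F(\ba)$. We check the hypothesis of Lemma~\ref{lem:many} with every $\tilde g_\ell$ equal to $g$.

Fix $\bh^1,\ldots,\bh^p$ with sum $\bz$, and put $\by^\ell=\lfloor(\bz+\ell\one)/p\rfloor$. This is consistent with $z_0=y_0^\ell=0$, and we have $\sum_\ell\by^\ell=\bz$. For $e\in E$, consider the integers
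\[
 \xi_k=h^k_{j(e)}-h^k_{i(e)}+a^k_e,\qquad\eta_\ell=y^\ell_{j(e)}-y^\ell_{i(e)}+a_e.
\]
The two lists have the same sum. Each $\eta_\ell$ is at distance less than one from $(z_{j(e)}-z_{i(e)})/p+a_e$, so any two of them differ by at most one.

Log-concavity gives $f_e(x)f_e(x')\leq f_e(x-1)f_e(x'+1)$ for $x\geq x'+2$. Repeating this move turns $(\xi_k)$ into a permutation of $(\eta_\ell)$. Hence, $\prod_kf_e(\xi_k)\leq\prod_\ell f_e(\eta_\ell)$. Multiplying over $e$, we obtain the required hypothesis. For $d=0$, this is already the conclusion, and for $d\geq1$ we apply Lemma~\ref{lem:many}.
\end{proof}

\subsection{Interval matrices and planar supports}
\begin{proof}[Proof of Theorem~\ref{thm:exact}]
For part~(1), we use the partial sums $h_i=y_1+\cdots+y_i$ as coordinates. The condition $y_i\geq0$ becomes $h_i-h_{i-1}\geq0$. A row supported on $\{i+1,\ldots,j\}$ with right-hand side $b$ becomes $h_j-h_i-b=0$. The indicator functions of $\NN$ and $\{0\}$ are log-concave. Thus, $Z_M(\bb)=F(\ba)$ for a function $F$ as in Proposition~\ref{prop:differences} and an integer vector $\ba$ depending linearly on $\bb$. This proves \eqref{eq:conj}.

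For part~(2), let $G$ be the support graph of $W$, with edge set $E$. We draw $G$ in the plane, orient each edge from its row to its column, and fix a spanning forest. We may assume that every $T(R^k,C^k;W)$ is positive. Then all margins in \eqref{eq:barvinok} have equal row and column totals on each component of $G$. For such margins, removing leaves one at a time shows that there is a unique array $\ba(R,C)\in\ZZ^E$ that is supported on the forest and has these margins. It depends linearly on $(R,C)$.

The integer arrays on $E$ with margins $(R,C)$ are the sums of $\ba(R,C)$ and an integer circulation. In a plane graph, each integer circulation has a unique expression $e\mapsto h_{j(e)}-h_{i(e)}$. Here $i(e)$ and $j(e)$ are the faces to the right and left of $e$, and $\bh$ is an integer function on the faces that vanishes on the outer face. Let $f_e(x)=w_e^x$ for $x\geq0$ and $f_e(x)=0$ otherwise. Then $T(R,C;W)=F(\ba(R,C))$, and Proposition~\ref{prop:differences} gives \eqref{eq:barvinok}. The last assertion holds because $K_{2,n}$ is planar.
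\end{proof}

\begin{example}[Cluster monomials]
Consider a cluster monomial of type $A_n$, expanded in a fan initial cluster. By \cite[Proposition~5.4]{CS26}, there are a vector $\boldsymbol\eta\in\NN^n$ and a laminar product $P$ indexed by intervals in $[n+1]$ such that the Laurent coefficient at the exponent $\bc$ equals
\[
 \sum_{\bk}[\bz^{\bk}]P,\qquad\text{where }\wt(\bk)=\deg P\text{ and }k_i+k_{i+1}=\eta_i-c_i\text{ for }i\in[n].
\]
These constraints and all factors in \eqref{eq:laminar} involve only interval sums of $\bk$. By Proposition~\ref{prop:differences}, the array of Laurent coefficients is fully log-concave. This strengthens \cite[Theorem~1.3]{CS26}, which concerns the coordinate directions.
\end{example}

\section{Contingency tables and the remaining question}\label{sec:tables}
The row and column sum equations for $m\times n$ tables form a totally unimodular system of rank $m+n-1$. After deleting the variables with $w_{ij}=0$, Theorem~\ref{thm:bounds} gives
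\[
 \prod_{k=1}^pT(R^k,C^k;W)^{\alpha_k}
 \leq\bigl(2\lceil\log_2\min\{p,m+n\}\rceil+1\bigr)^{m+n-1}\,T(R,C;W).
\]
We do not decide whether this factor can be removed for every $W$. Our counterexample uses many tables with a common vector of row sums, and we know of no way to encode this condition in a single table. Theorem~\ref{thm:main} shows that a proof of \eqref{eq:barvinok} would have to use more than total unimodularity.

There is a second obstruction. Theorem~\ref{thm:lines} holds coefficient by coefficient in the weights. For three points, this stronger property already fails for contingency tables.

\begin{proposition}
There are nonnegative margins $(R^k,C^k)$, $k=1,2,3$, for $20\times20$ tables, with barycenter $(\one,\one)$, such that the polynomial
\[
 T(\one,\one;W)^3-\prod_{k=1}^3T(R^k,C^k;W)
\]
in the entries of $W$ has a negative coefficient.
\end{proposition}
\begin{proof}
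We replace each vertex $v$ of the three-dimensional cube by a copy of $K_{2,3}$, with two inner vertices $v',v''$ and three outer vertices. We attach the three cube edges at $v$ to distinct outer vertices. The resulting graph $G$ is cubic and bipartite, with $20$ vertices in each class. Every outer vertex receives margin $1$ for all $k$. Each pair $(v',v'')$ receives the margins $(2,1)$, $(1,2)$ and $(0,0)$ for $k=1,2,3$, respectively. We compare the coefficients of $\prod_{e\in E(G)}w_e$. They count the colorings of the edges by $1,2,3$ in which each color has the prescribed degrees.

In the product over $k$, color $3$ avoids the inner vertices, so it occupies exactly the cube edges. The coloring of each $K_{2,3}$ is then determined by the edge of color $2$ at $v'$, which can be chosen in three ways. The coefficient is $3^8=6561$.

In $T(\one,\one;W)^3$, we count proper colorings. Inside each $K_{2,3}$, every color covers exactly two outer vertices, so the three attached cube edges have distinct colors. Given these colors, there are two ways to color the $K_{2,3}$. The cube has three perfect matchings whose complement is a pair of $4$-cycles, and six whose complement is an $8$-cycle. Hence, it has $3\cdot4+6\cdot2=24$ proper edge colorings with three colors. The coefficient is $24\cdot2^8=6144$, which is less than $6561$.
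\end{proof}

\end{document}
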